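\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gldim}{\operatorname{gldim}}
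\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}
\title{A correspondence for stable higher Auslander algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E65}

\begin{abstract}
For each $d\ge1$ we show that a finite dimensional algebra $A$ is the stable $d$-Auslander algebra of a $d$-representation-finite algebra $B$ if and only if the $(d+2)$-nd syzygy of every simple module over the trivial extension of $A$ is simple. Up to semisimple blocks, $B$ is determined by $A$ and $d$, and we construct it explicitly. This is a special case of a bijection which needs no assumption on global dimension, and in which precluster tilting modules replace cluster tilting modules. It strengthens the characterisation of twisted fractionally Calabi--Yau algebras of finite global dimension due to Chan, Iyama and Marczinzik, extends it to Iwanaga--Gorenstein algebras, and solves their problem of finding the smallest possible $d$.
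\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stable higher Auslander algebras and trivial extensions}
Let $K$ be any field and $D=\Hom_K(-,K)$. Our algebras are non-zero, basic and finite dimensional over $K$, and modules are finitely generated right modules. An algebra $A$ is \emph{Iwanaga--Gorenstein} if it has finite selfinjective dimension on both sides. Then $\nu=-\otimes^{\mathsf L}_ADA$ is a Serre functor of $\Kb(\proj A)$, and $A$ is called \emph{twisted $(m,\ell)$-Calabi--Yau}, where $\ell>0$, if $\nu^\ell A\cong A[m]$. This is equivalent to the usual definition by an isomorphism of functors \cite[Proposition 2.7]{CDIM}. If it holds for some $(m,\ell)$, then $A$ is \emph{twisted fractionally Calabi--Yau}. Many such algebras come from higher Auslander--Reiten theory \cite{I1,I2,HI,IO}.

\begin{definition}
Let $d\ge1$. A module $M$ over an algebra $B$ is \emph{$d$-cluster tilting} if
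\[\add M=\{X\mid\Ext^i_B(M,X)=0,\ 0<i<d\}=\{X\mid\Ext^i_B(X,M)=0,\ 0<i<d\}.\]
If such a module exists and $\gldim B\le d$, then $B$ is \emph{$d$-representation-finite}. In this case there is only one basic $M$, and $\sEnd_B(M)$ is the \emph{stable $d$-Auslander algebra} of $B$.
\end{definition}

Chan, Iyama and Marczinzik \cite[Theorem 1.4]{CIM} proved that a ring-indecomposable algebra $A$ of finite global dimension is twisted fractionally Calabi--Yau precisely when it is the stable $d$-Auslander algebra of some $d$-representation-finite algebra $B$ for some $d$. For a twisted $(m,\ell)$-Calabi--Yau algebra their construction gives $d=m+\ell-2$. They observe that smaller values can occur, and ask for the least one, which they denote by $d_A$ \cite[Problem 4.3]{CIM}.

We determine all possible pairs $(d,B)$. The answer depends on one integer attached to the trivial extension $T(A)=A\ltimes DA$. Regard $A=T(A)/DA$ as a $T(A)$-module, and write $A_\psi$ for its twist by a $K$-algebra automorphism $\psi$ of $T(A)$.

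\begin{definition}
The integers $n$ such that $\Omega^n_{T(A)}(A)\cong A_\psi$ for some $\psi$ form a subgroup of $\Z$, because twisting commutes with syzygies. We call its generator $p_A\ge0$ the \emph{twisted period} of $A$.
\end{definition}

\begin{theorem}\label{intro1}{\rm (Theorem \ref{finite})}
For an algebra $A$ and an integer $d\ge1$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is the stable $d$-Auslander algebra of a $d$-representation-finite algebra $B$.
\item $\gldim A<\infty$ and $p_A$ divides $d+2$.
\item $\Omega^{d+2}_{T(A)}(S)$ is simple for every simple $T(A)$-module $S$.
\item $\gldim A<\infty$, and for every simple $A$-module $S$ there are integers $m_S,\ell_S$ with $m_S+\ell_S=d+2$ such that $\nu^{\ell_S}(S)[-m_S]$ is a simple module.
\end{enumerate}
There is then exactly one such $B$ without simple blocks, up to isomorphism.
\end{theorem}

Thus the problem above has the following solution (Corollary \ref{dA}):
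\[d_A=p_A-2\ \text{ if }p_A\ge3,\qquad d_A=p_A\ \text{ if }p_A\in\{1,2\}.\]
The gap between $d_A$ and $m+\ell-2$ is unbounded, already in Dynkin type $A$ (Example \ref{linear}).

It was known that (1) forces $T(A)$ to be twisted periodic \cite[Theorem 8.7]{CDIM}, and that twisted periodicity of $T(A)$, with unspecified period, characterises twisted fractionally Calabi--Yau algebras of finite global dimension when $A/\rad A$ is separable \cite[Theorem 1.4]{CDIM}. The period $d+2$ is familiar from cluster tilting in triangulated categories \cite{Du,GKO}. The main new points in Theorem \ref{intro1} are therefore the existence of $B$ for every $d$ allowed by the period, and its uniqueness.

For separable $A/\rad A$, condition (3) says that $T(A)$ is twisted $(d+2)$-periodic as a bimodule \cite{GSS}. So Theorem \ref{intro1} is an analogue for module categories of the correspondences of Hanihara \cite{Han} and Jasso--Muro \cite{JM}, which produce triangulated categories from twisted periodic algebras over perfect fields; see also \cite{T2} for dg categories. We do not use these results.

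\subsection{Algebras of infinite global dimension}
To remove the assumption on global dimension we use a notion of Iyama and Solberg \cite{IS}. Put $\tau_d=\tau\Omega^{d-1}$ and $\tau_d^-=\tau^-\Omega^{-(d-1)}$. A generator-cogenerator $M$ of $\mod B$ is \emph{$d$-precluster tilting} if $\Ext_B^i(M,M)=0$ for $0<i<d$ and $\tau_dM,\tau_d^-M\in\add M$.

\begin{definition}
We call $B$ \emph{Gorenstein $d$-representation-finite} if it is Iwanaga--Gorenstein with $\idim B\le d$ and has a $d$-precluster tilting module $M$ of finite projective dimension.
\end{definition}

By Lemma \ref{precluster}, there is again only one basic $M$, so we may still call $\sEnd_B(M)$ the stable $d$-Auslander algebra of $B$. By the same lemma, the members of this class of finite global dimension are the $d$-representation-finite algebras. For $d=1$ the class contains the algebras attached by Geiss, Leclerc and Schr\"oer \cite{GLS} to symmetrisable Cartan matrices of Dynkin type. The following is our main result.

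\begin{theorem}\label{intro2}{\rm (Theorem \ref{main})}
For each $d\ge1$, passing to the stable $d$-Auslander algebra is a bijection between the isomorphism classes of
\begin{enumerate}[\rm(1)]
\item Gorenstein $d$-representation-finite algebras $B$ without selfinjective blocks, and
\item algebras $A$ such that $p_A$ divides $d+2$.
\end{enumerate}
Moreover, $\gldim A<\infty$ if and only if $\gldim B<\infty$.
\end{theorem}

Letting $d$ vary, we obtain \cite[Theorem 1.4]{CIM} in arbitrary global dimension.

\begin{corollary}{\rm (Corollary \ref{CYcor})}
A ring-indecomposable algebra is Iwanaga--Gorenstein and twisted fractionally Calabi--Yau if and only if it is the stable $d$-Auslander algebra of a Gorenstein $d$-representation-finite algebra for some $d\ge1$.
\end{corollary}

In \cite{CIM} the algebra $B$ is a replicated algebra of $A$, that is, a piece of the repetitive category $\hA$ made of whole copies of $A$. Related families were constructed by Sen \cite{Se}. We keep the idea of cutting a minimal Auslander--Gorenstein algebra out of $\hA$, but let a syzygy of $DA$ decide where to cut, so that the cut may run through several copies of $A$. For uniqueness we adapt the description of the cluster tilting subcategory of $\Db(\mod B)$ as a repetitive category, which goes back to Iyama and Oppermann \cite[Section 4]{IO}. We never assume that quivers are acyclic, as this can fail for $d$-representation-finite algebras by work of Tomonaga \cite{T1}.

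Section 2 contains what we need about $\hA$. The theorems are proved in Section 3, and Section 4 computes some twisted periods.

\section{Preliminaries on repetitive categories}

Fix an algebra $A$ with a complete set $e_1,\dots,e_r$ of primitive orthogonal idempotents. Grade $T=T(A)$ by $T_0=A$ and $T_1=DA$. The linear form $t(a,f)=f(1)$ gives a symmetric bilinear form $(u,v)\mapsto t(uv)$ on $T$, which pairs $e_jT_ce_i$ perfectly with $e_iT_{1-c}e_j$.

The \emph{repetitive category} $\hA$ of \cite{HW} has objects $(i,a)$ with $1\le i\le r$ and $a\in\Z$, and morphism spaces
\[\hA((i,a),(j,b))=e_jT_{b-a}e_i.\]
It has the automorphism $\eta(i,a)=(i,a+1)$. An $\hA$-module is a contravariant $K$-linear functor of finite total dimension. For an object $x$ we have the projective module $P_x=\hA(-,x)$, its top $S_x$, and the injective module $I_x=D\hA(x,-)$. We let $\eta$ act on modules so that $\eta P_x=P_{\eta x}$. The bilinear form gives
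\[I_x\cong P_{\eta x}.\]
Hence $\stmod\hA$ is triangulated with $[1]=\Omega^{-1}$. Syzygies without a subscript are taken over $\hA$.

Taking the sum of the values of a functor identifies $\hA$-modules with graded $T$-modules, and $\eta$ with a degree shift. Forgetting the grading preserves syzygies and indecomposability, and indecomposable $\hA$-modules which are isomorphic over $T$ differ by a power of $\eta$; see \cite{GG} or \cite[Proposition 2.2]{CDIM}.

A set $L$ of objects is \emph{lower} if $y\in L$ and $\hA(x,y)\ne0$ imply $x\in L$. As $\hA(\eta^{-1}y,y)\neq0$, this gives $\eta^{-1}L\subseteq L$. A finite set $C$ is \emph{convex} if $C=L\setminus L'$ for lower sets $L'\subseteq L$. We then put $\Lambda_C=\bigoplus_{x,y\in C}\hA(x,y)$.

\begin{lemma}\label{convex}
\begin{enumerate}[\rm(1)]
\item If a module is supported in a lower set, so are the terms of its minimal projective resolution. If it vanishes on a lower set, so do the terms of its minimal injective coresolution.
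\item For $C$ convex, $\mod\Lambda_C$ is the category of $\hA$-modules supported in $C$. Its indecomposable projectives and injectives are the $P_x|_C$ and the $I_x|_C$ with $x\in C$. Extension groups over $\Lambda_C$ and over $\hA$ agree.
\item If $C'\subseteq C$ are convex, then the projective and injective dimensions of a module over $\Lambda_{C'}$ are at most those over $\Lambda_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L$ lower, $P_x$ is supported in $L$ when $x\in L$, and $I_x$ vanishes on $L$ when $x\notin L$. This gives (1). A morphism between objects of $C=L\setminus L'$ which factors through an object outside $C$ is zero, so $\Lambda_C$-modules extend by zero. The minimal projective resolution over $\hA$ of a $\Lambda_C$-module involves only $P_x$ with $x\in L$, and $P_x|_C=0$ for $x\in L'$. It therefore restricts to a projective resolution over $\Lambda_C$. Since $\Hom(P_x,Y)=Y(x)=\Hom(P_x|_C,Y)$ for $x\in L$ and $Y\in\mod\Lambda_C$, we get (2), and (3) follows.
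\end{proof}

Let $E=\{x_1,\dots,x_r\}$ with $x_i=(i,a_i)$ be a set of representatives of the $\eta$-orbits. It defines a new grading $T^E$ of the algebra $T$ by
\begin{equation}\label{regrade}
T^E_c=\bigoplus_{i,j}\hA(x_i,\eta^cx_j)=\bigoplus_{i,j}e_jT_{c+a_j-a_i}e_i,
\end{equation}
and the bilinear form pairs $T^E_c$ perfectly with $T^E_{1-c}$.

\begin{definition}
We call $E$ a \emph{slice} if $H_E=\bigcup_{a\le0}\eta^aE$ is a lower set (compare \cite{HW}).
\end{definition}

This means that $T^E_c=0$ for $c<0$, or equivalently for all $c\neq0,1$. A slice $E=H_E\setminus\eta^{-1}H_E$ is convex, $T^E_0=\Lambda_E$, and the bilinear form identifies the bimodule $T^E_1$ with $D\Lambda_E$. So
\begin{equation}\label{TE}
T^E\cong T(\Lambda_E)
\end{equation}
as graded algebras, and $\hA$ is also the repetitive category of $\Lambda_E$, with the same $\eta$. We view the regular module $\Lambda_E$ as an $\hA$-module with support $E$. Its underlying $T$-module is $T/T^E_1$. A module supported in a slice has no non-zero projective summand over $\hA$, and neither do its syzygies. For such modules we need not distinguish isomorphism from stable isomorphism.

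The standard slice is $E_0=\{(i,0)\mid 1\le i\le r\}$, with $\Lambda_{E_0}=A$. We put $H=H_{E_0}$ and always place $A$-modules on $E_0$. In particular
\begin{equation}\label{OmegaA}
\Omega A\cong\eta^{-1}DA,\quad\text{so $\Omega^nA$ is supported in $\eta^{-1}H$ for all $n\ge1$.}
\end{equation}

The next lemma is due to Happel \cite{H}. We include a proof, using the equivalence $\stmod\hA\simeq\Db(\mod\hA)/\Kb(\proj\hA)$ of \cite{Ri}. By \eqref{TE} the lemma applies to every slice.

\begin{lemma}\label{happel}
The canonical functor $\Db(\mod A)\to\stmod\hA$ is fully faithful, and $\eta X\cong\nu X[1]$ in $\stmod\hA$ for $X\in\Kb(\proj A)$. If $\gldim A<\infty$, the functor is an equivalence.
\end{lemma}

\begin{proof}
For full faithfulness it suffices to compare morphisms $X\to Y[j]$ for $X,Y\in\mod A$. For $j>0$ use Lemma \ref{convex}(2). The terms of the minimal injective coresolution of $X$ over $\hA$ are sums of modules $P_{\eta x}$ with $\eta x\notin H$, and these have no non-zero maps to $Y$. Hence $\sHom(X,Y)=\Hom_A(X,Y)$, and $\Hom(\Omega^jX,Y)=0$ for $j<0$, as required.

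For $P\in\proj A$ there is a natural exact sequence $0\to\nu P\to\eta(P\otimes_AT)\to\eta P\to0$ with projective middle term. Applied to complexes, it gives $\eta X\cong\nu X[1]$. If $\gldim A<\infty$, the essential image is therefore closed under $\eta^{\pm1}$, and so contains all simple modules.
\end{proof}

The following lemma connects the twisted period with slices.

\begin{lemma}\label{twist}
An integer $n$ lies in $p_A\Z$ if and only if $\Omega^nA\cong\Lambda_E$ for some slice $E$. In this case the algebras $A$ and $\Lambda_E$ are isomorphic.
\end{lemma}

\begin{proof}
Suppose that $\Omega^nA\cong\Lambda_E$. Taking stable endomorphism algebras gives $\Lambda_E\cong A$ by Lemma \ref{happel}. By \eqref{TE} this extends to an automorphism $\psi$ of $T$ with $\psi(T^E_1)=DA$. Then $\Omega^n_TA\cong T/T_1^E\cong A_\psi$.

Conversely, suppose that $X=\Omega^nA$ is isomorphic over $T$ to $A_\psi\cong T/J$, where $J=\psi^{-1}(DA)$. We have $J^2=0$ and $\dim J=\dim A$. The ideal $J$ is homogeneous, being the annihilator of the graded module $X$. The modules $e_iT/e_iJ$ are thus graded and indecomposable, and so
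\[X\cong\bigoplus_{i=1}^rP_{x_i}/P_{x_i}J\]
for some objects $x_i=(i,a_i)$. Let $E=\{x_1,\dots,x_r\}$. Then $\End_T(X)=\bigoplus_c\Hom(X,\eta^cX)$ is the graded algebra $T^E/J$.

By Lemma \ref{happel}, the algebra $\End_T(A)$, which lies in degree $0$, equals $\sEnd_T(A)$. Twisting by $\psi$ gives $\End_T(X)=\sEnd_T(X)$. As $\Omega$ commutes with $\eta$, the latter algebra also lies in degree $0$. Hence $T^E_c\subseteq J$ for all $c\ne0$. For $c\neq0,1$ we get $T^E_cT^E_{1-c}\subseteq J^2=0$, and the perfect pairing forces $T^E_c=0$. So $E$ is a slice. Finally $T_1^E=J$ by dimension, that is, $X\cong\Lambda_E$.
\end{proof}

An Iwanaga--Gorenstein algebra $\Gamma$ with $\idim\Gamma\le d+1\le\domdim\Gamma$ is called \emph{minimal Auslander--Gorenstein}. We use the correspondences of \cite{I1,IS} in the following form.

\begin{proposition}\label{IS}
Let $d\ge1$.
\begin{enumerate}[\rm(1)]
\item Let $M$ be a basic $d$-precluster tilting $B$-module, $\Gamma=\End_B(M)$, and $e\in\Gamma$ the idempotent of the summand $B$. Then $\Gamma$ is Iwanaga--Gorenstein, $\idim\Gamma\le d+1\le\domdim\Gamma$, and the projective-injective $\Gamma$-modules form $\add D(\Gamma e)$.
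\item If a pair $(\Gamma,e)$ has these three properties, then $\Gamma e$ is a $d$-precluster tilting $e\Gamma e$-module with endomorphism algebra $\Gamma$.
\item A module is $d$-cluster tilting if and only if it is $d$-precluster tilting and its endomorphism algebra has finite global dimension.
\end{enumerate}
\end{proposition}

We also use two standard facts. Over an Iwanaga--Gorenstein algebra $B$, a module of finite projective dimension has projective and injective dimension at most $\idim B$. A triangular matrix algebra has finite global dimension if and only if its diagonal blocks do.

\section{Generalised replicated algebras}

\subsection{Minimal Auslander--Gorenstein algebras from slices}
Let $E\subseteq H$ be a slice. The convex set $C_E=H\setminus\eta^{-1}H_E$ contains both $E$ and $E_0$. We call
\[A^{(E)}=\Lambda_{C_E}\]
a \emph{generalised replicated algebra}. For $E=\eta^{-i}E_0$ it is the usual replicated algebra $A^{(i)}$. The set $C'_E=C_E\setminus E_0=\eta^{-1}(H\setminus H_E)$ is convex too, and $\eta C'_E=C_E\setminus E$. Put
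\[Q=\bigoplus_{x\in C'_E}I_x\cong\bigoplus_{y\in C_E\setminus E}P_y.\]
By the first description $Q$ vanishes on $\eta^{-1}H_E$, and by the second it is supported in $H$. So $Q$ is a module over $\Gamma=A^{(E)}$. We have $P_x|_{C_E}=P_x|_E$ for $x\in E$, and $I_x|_{C_E}=I_x|_{E_0}$ for $x\in E_0$. Lemma \ref{convex}(2) now gives
\begin{equation}\label{projinj}
\Gamma\cong\Lambda_E\oplus Q\quad\text{and}\quad D\Gamma\cong DA\oplus Q\quad\text{in }\mod\Gamma.
\end{equation}

\begin{theorem}\label{AG}
For $d\ge1$, a slice $E\subseteq H$ and $\Gamma=A^{(E)}$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Omega^{d+1}(DA)\cong\Lambda_E$.
\item $\Gamma$ is Iwanaga--Gorenstein with $\idim\Gamma\le d+1\le\domdim\Gamma$, and no non-zero summand of $DA$ is projective over $\Gamma$.
\end{enumerate}
Such a slice exists if and only if $p_A$ divides $d+2$, and it is then unique.
\end{theorem}

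\begin{proof}
(1)$\Rightarrow$(2) The minimal projective resolution of $DA$ over $\hA$ gives an exact sequence
\begin{equation}\label{key}
0\to\Lambda_E\to Q_d\to\cdots\to Q_0\to DA\to0.
\end{equation}
It is also the beginning of the minimal injective coresolution of $\Lambda_E$. Apply Lemma \ref{convex}(1) from both ends. Each summand $I_x\cong P_{\eta x}$ of a term $Q_j$ satisfies $\eta x\in H$ and $x\notin\eta^{-1}H_E$, that is, $x\in C'_E$. So \eqref{key} is a sequence of $\Gamma$-modules with $Q_j\in\add Q$. By \eqref{projinj}, we obtain $\idim\Gamma=\pdim D\Gamma=d+1\le\domdim\Gamma$, and each non-zero summand of $DA$ has projective dimension $d+1$ over $\Gamma$.

(2)$\Rightarrow$(1) By \eqref{projinj}, the projective-injective $\Gamma$-modules form $\add Q$, so they are injective over $\hA$. The term in degree $d+1$ of the minimal injective coresolution of $\Lambda_E$ over $\Gamma$ is therefore $\Omega^{-(d+1)}\Lambda_E$. This injective $\Gamma$-module is a sum of $r$ pairwise non-isomorphic indecomposables, none of which lies in $\add Q$. Hence it is $DA$.

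By \eqref{OmegaA}, $\Omega^{d+1}(DA)\cong\eta\,\Omega^{d+2}A$, and this module is supported in $H$. So the existence statement follows from Lemma \ref{twist}. The slice is unique since it is the support of $\Omega^{d+1}(DA)$.
\end{proof}

\subsection{The correspondence}
When $p_A$ divides $d+2$, we take the slice $E$ of Theorem \ref{AG} and define
\[B_d(A)=\Lambda_{C'_E}.\]
In this subsection we prove the following precise form of Theorem \ref{intro2}.

\begin{theorem}\label{main}
Let $d\ge1$. The maps $B\mapsto\sEnd_B(M)$ and $A\mapsto B_d(A)$ are mutually inverse bijections between the isomorphism classes of Gorenstein $d$-representation-finite algebras $B$ without selfinjective blocks and those of algebras $A$ with $p_A\mid d+2$. They preserve finiteness of global dimension. All these algebras $A$ are Iwanaga--Gorenstein.
\end{theorem}

We treat the second map first.

\begin{proposition}\label{AtoB}
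If $p_A$ divides $d+2$, then $A$ is Iwanaga--Gorenstein and $B=B_d(A)$ is Gorenstein $d$-representation-finite without selfinjective blocks. It has a basic $d$-precluster tilting module $M$ of finite projective dimension with $\sEnd_B(M)\cong A$.
\end{proposition}

\begin{proof}
Let $\Gamma=A^{(E)}$. By \eqref{key} and Lemma \ref{convex}(3), the $A$-module $DA$ has finite projective dimension, and the regular $\Lambda_E$-module has finite injective dimension. As $\Lambda_E\cong A$ by Lemma \ref{twist}, the algebra $A$ is Iwanaga--Gorenstein.

Let $e\in\Gamma$ be the idempotent of $C'_E$, so that $B=e\Gamma e$ and $D(\Gamma e)=Q$. By Theorem \ref{AG} and Proposition \ref{IS}(2), $M=\Gamma e$ is a basic $d$-precluster tilting $B$-module with $\End_B(M)=\Gamma$. Since $\eta^{-1}H$ is lower, $e\Gamma(1-e)=0$. Thus $M=\Gamma e\Gamma$ and
\[\sEnd_B(M)=\Gamma/\Gamma e\Gamma\cong A.\]

The $A$-module $A$ has a finite coresolution by modules in $\add DA$, so $\pdim_\Gamma A<\infty$ by \eqref{key}. The exact sequence $0\to M\to\Gamma\to A\to0$ and Lemma \ref{convex}(3) give $\pdim_BM<\infty$, and in particular $\pdim_BDB<\infty$. Next restrict the minimal injective coresolution of $\Gamma$ to $C'_E$. Modules in $\add Q$ restrict to injective $B$-modules, and the last term $DA$ restricts to zero. Hence $\idim_BM\le d$, and so $\idim B_B\le d$. This shows that $B$ is Gorenstein $d$-representation-finite.

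Suppose that $Z\subseteq C'_E$ is the set of objects of a selfinjective block of $B$. The part of $M$ in this block has finite projective dimension, so it is projective. Thus $Z$ also defines a block of $\Gamma$. For $x\in Z$ we have $\eta x\in C_E$ and $\hA(x,\eta x)\neq0$, so $\eta x\in Z$. This is impossible, as $Z$ is finite and non-empty.
\end{proof}

For the other direction, let $B$ be Gorenstein $d$-representation-finite and let $M$ be any basic $d$-precluster tilting module of finite projective dimension. Then $\pdim M\le d$ and $\idim M\le d$. Write $\nu$ for the Serre functor of $\Kb(\proj B)$ and $\nu_d=\nu[-d]$. Let $\UU$ be the full subcategory of $\Kb(\proj B)$ on the objects $X[da]$, where $X$ is an indecomposable summand of $M$ and $a\in\Z$. We call $a$ the \emph{level} of $X[da]$. Since $\pdim M\le d$,
\begin{equation}\label{level}
\text{a non-zero morphism in $\UU$ raises the level by $0$ or $1$.}
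\end{equation}
For $d$-representation-finite algebras, parts (1) and (2) of the next lemma are due to Iyama \cite{I2}.

\begin{lemma}\label{precluster}
\begin{enumerate}[\rm(1)]
\item Each non-projective indecomposable summand $X$ of $M$ satisfies $\Hom_B(X,B)=0$ and $\nu_dX\cong\tau_dX$. This gives a bijection from the non-projective to the non-injective indecomposable summands of $M$, and $\nu$ permutes the objects of $\UU$ up to isomorphism.
\item $\add M=\add\{\tau_d^j(DB)\mid j\ge0\}$. In particular $M$ is unique.
\item If $\gldim B<\infty$, then $\gldim\End_B(M)<\infty$. Hence the Gorenstein $d$-representation-finite algebras of finite global dimension are the $d$-representation-finite algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal projective resolution $0\to P_d\to\cdots\to P_0\to X\to0$. As $\Ext_B^i(X,B)=0$ for $0<i<d$, the sequence
\[0\to\tau_dX\to\nu P_d\to\cdots\to\nu P_1\to\nu P_0\to D\Hom_B(X,B)\to0\]
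is exact. Since $\tau_dX\in\add M$ has injective dimension at most $d$, the image of $\nu P_1\to\nu P_0$ is injective. So the last epimorphism splits, and its target is $\nu P$ for a projective module $P$. Applying $\nu^{-1}$ gives a split epimorphism $P_0\to P$ which factors through $X$. Thus $P=0$, which proves the first assertion.

It follows that $\tau_dX$ is indecomposable and determines $X$. It is not injective, since otherwise $X$ would be a projective module shifted by $[d]$. As $M$ has equally many projective and injective indecomposable summands, we get the bijection. Together with the bijection $\nu$ from projectives to injectives, it gives the last assertion.

(2) The left module $DB$ has projective dimension at most $d$, so $\nu_d$ preserves the class of complexes with cohomology in positive degrees. This class contains $\nu_dB=DB[-d]$. Therefore
\begin{equation}\label{directed}
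\Hom(B,\nu_d^jB)=0\quad\text{for }j>0.
\end{equation}
Suppose that $\nu_d^kX\cong X$ for an indecomposable summand $X$ of $M$ and some $k>0$. Choose an indecomposable projective $P$ with $\Hom_B(P,X)\ne0$. Then every $\nu_d^{kj}P$ has a non-zero map to $X$, so it has level $0$ or $-1$. Two of these objects must be isomorphic, contrary to \eqref{directed}. So the bijection in (1) has no cycles. Hence each indecomposable summand of $M$ lies in a finite $\tau_d$-orbit which starts at an injective module and ends at a projective module.

(3) By the proof of (2), $M$ is a summand of $U=\bigoplus_{j=0}^s\nu_d^{-j}B$ for large $s$. By \eqref{directed}, $U$ is basic and $\End(U)$ is triangular with diagonal blocks $B$. So $\gldim\End(U)<\infty$. Write $U=M\oplus U'$. As $\nu_d^{-1}$ does not lower levels, the indecomposable summands of $U'$ have positive level, and $\Hom(U',M)=0$. Thus $\End_B(M)$ is a diagonal block in another triangular decomposition of $\End(U)$, and has finite global dimension. The rest follows from Proposition \ref{IS}(3).
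\end{proof}

\begin{proposition}\label{BtoA}
If $B$ has no selfinjective blocks and $A=\sEnd_B(M)$, then $p_A$ divides $d+2$. For the slice $E$ of Theorem \ref{AG} we have $\End_B(M)\cong A^{(E)}$ and $B\cong B_d(A)$.
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_r$ be the non-projective indecomposable summands of $M$, and let $N$ be their sum. By Lemma \ref{precluster}(1), we have $A=\End_B(N)$, and $\nu$ raises the level of each $X_i[da]$ by one and preserves the level of all other objects of $\UU$.

We first describe the $\nu$-orbits. Since $\nu$ permutes the finitely many $[d]$-orbits in $\UU$, there is $k>0$ such that $\nu^kx\cong x[d\,s(x)]$ for all $x\in\UU$, with integers $s(x)\ge0$. If $\Hom(x,y)\ne0$, then \eqref{level}, applied to $\nu^{kj}x$ and $\nu^{kj}y$ for large $j$, gives $s(x)=s(y)$. Also $s(x[d])=s(x)$. So if $s$ vanishes somewhere, it vanishes on an indecomposable projective module, and then on all indecomposable projectives $P$ in its block. For these, $\nu^2P$ has level $0$, so $\nu P$ is projective. The block would be selfinjective. Therefore $s>0$ everywhere.

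Along each $\nu$-orbit the level thus increases in steps of $0$ or $1$ and is unbounded in both directions. It passes from $0$ to $1$ exactly once. Hence $(i,a)\mapsto\nu^aX_i$ is a bijection from the objects of $\hA$ to those of $\UU$, under which $H$ corresponds to the objects of level at most $0$.

By \eqref{level}, $\Hom(N,\nu^cN)=\Hom(\nu^{-c}N,N)$ is zero for $c<0$. By Serre duality it is zero for $c>1$, and it is the bimodule $DA$ for $c=1$. So $\bigoplus_c\Hom(N,\nu^cN)\cong T(A)$ as graded algebras. Our bijection therefore extends to an equivalence $\hA\simeq\UU$ under which $\eta$ corresponds to $\nu$. We use it as an identification.

The image $E=\nu E_0[-d]$ of $E_0$ under the autoequivalence $\nu_d$ is a slice. It has level $0$ by Lemma \ref{precluster}(1), so $E\subseteq H$. Since $\eta^{-1}H_E=H[-d]$, the set $C_E$ consists of all objects of level $0$, and $C_E'$ consists of the indecomposable projective $B$-modules. Thus $A^{(E)}=\End_B(M)$ and $\Lambda_{C'_E}=B$. By Proposition \ref{IS}(1) and \eqref{projinj}, the slice $E$ satisfies condition (2) of Theorem \ref{AG}. That theorem completes the proof.
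\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{precluster}(2) and Propositions \ref{AtoB} and \ref{BtoA}, only the claim on global dimension remains. If $\gldim A<\infty$, then the triangular matrix algebras $A^{(i)}$ have finite global dimension. For large $i$ the set $C'_E$ lies in the convex set defining $A^{(i)}$, so $\gldim B<\infty$ by Lemma \ref{convex}(3). If $\gldim B<\infty$, then $\gldim A^{(E)}<\infty$ by Lemma \ref{precluster}(3), and $\gldim A<\infty$ by Lemma \ref{convex}(3).
\end{proof}

A selfinjective block of $B$ contributes only projective summands to $M$. Deleting it does not change $\sEnd_B(M)$, so Theorem \ref{main} accounts for all Gorenstein $d$-representation-finite algebras with a given stable $d$-Auslander algebra.

\subsection{Twisted periods and Calabi--Yau dimensions}
From now on $\nu$ is again the Serre functor for $A$, and $r$ is the number of simple $A$-modules.

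\begin{proposition}\label{CY}
\begin{enumerate}[\rm(1)]
\item If $A$ is Iwanaga--Gorenstein and twisted $(m,\ell)$-Calabi--Yau, then $p_A>0$ and
\[p_A\mid m+\ell,\qquad m+\ell\mid r\ell\,p_A.\]
If $p_A$ divides $d+2$, then $B_d(A)$ has $\frac{r\ell(d+2)}{m+\ell}-r$ simple modules.
\item If $A$ is ring-indecomposable and $p_A>0$, then $A$ is Iwanaga--Gorenstein and twisted fractionally Calabi--Yau.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A$ is Iwanaga--Gorenstein and $\ell>0$, then Lemma \ref{happel} gives $\eta^\ell A\cong\nu^\ell A[\ell]$, and hence
\begin{equation}\label{CYshift}
\nu^\ell A\cong A[m]\iff\Omega^{m+\ell}A\cong\eta^{-\ell}A.
\end{equation}
For $n\in p_A\Z$ let $E_n$ be the slice with $\Omega^nA\cong\Lambda_{E_n}$.

(1) We have $m\ge0$, because $\nu^\ell A$ has no cohomology in positive degrees. By \eqref{CYshift} and Lemma \ref{twist}, the positive integer $m+\ell$ lies in $p_A\Z$, and $E_{m+\ell}=\eta^{-\ell}E_0$.

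For a slice $E=\{(i,a_i)\}$ put $w(E)=-\sum_ia_i$. Let $n,n'\in p_A\Z$. After composing with an inner automorphism, an isomorphism $A\cong\Lambda_{E_n}$ permutes the idempotents $e_i$. By \eqref{TE} it induces an automorphism $\Sigma$ of $\hA$ which commutes with $\eta$ and maps $E_0$ to $E_n$. Then $\Omega^{n+n'}A\cong\Omega^{n'}\Sigma A\cong\Sigma\,\Omega^{n'}A$, so $E_{n+n'}=\Sigma E_{n'}$. Since $\Sigma(i,a)=\eta^a\Sigma(i,0)$, we obtain $w(E_{n+n'})=w(E_n)+w(E_{n'})$. As $w(E_{m+\ell})=r\ell$, this gives
\[w(E_n)=\frac{r\ell n}{m+\ell}.\]
For $n=p_A$ we get the second divisibility. The slice in Theorem \ref{AG} is $E=\eta E_{d+2}$, so $C_E=H\setminus H_{E_{d+2}}$ has $w(E_{d+2})$ elements. This gives the last claim.

(2) The algebra $A$ is Iwanaga--Gorenstein by Proposition \ref{AtoB}. If $\{(i,a_i)\}$ is a slice and $e_jAe_i\neq0$, then $a_i-a_j\in\{0,1\}$ by \eqref{regrade}. As $A$ is ring-indecomposable, there are only finitely many slices up to powers of $\eta$. So two of the $E_n$ differ by such a power, and $\Omega^nA\cong\eta^{-\ell}A$ for some $n>0$ and $\ell\in\Z$. We have $\ell>0$ by \eqref{OmegaA}, and \eqref{CYshift} applies.
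\end{proof}

Together with Theorem \ref{main}, this proves the following.

\begin{corollary}\label{CYcor}
For a ring-indecomposable algebra $A$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is Iwanaga--Gorenstein and twisted fractionally Calabi--Yau.
\item $p_A>0$.
\item For some $d\ge1$, $A$ is the stable $d$-Auslander algebra of a Gorenstein $d$-representation-finite algebra.
\end{enumerate}
The integers $d\ge1$ that occur in {\rm(3)} are those with $d\equiv-2\pmod{p_A}$.
\end{corollary}

\begin{remark}
Let $\ell\ge2$. By \eqref{CYshift}, the slice of Theorem \ref{AG} equals $\eta^{1-\ell}E_0$ exactly when $A$ is twisted $(d+2-\ell,\ell)$-Calabi--Yau. Then $A^{(E)}=A^{(\ell-1)}$ and $B_d(A)\cong A^{(\ell-2)}$. This is the case treated in \cite[Theorem 3.1, Proposition 3.7]{CIM}.
\end{remark}

\subsection{Algebras of finite global dimension}
In finite global dimension, the twisted period can be read off from the simple modules.

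\begin{proposition}\label{simples}
For an algebra $A$ and $n\ge1$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\gldim A<\infty$ and $p_A$ divides $n$.
\item $\Omega_T^n(S)$ is simple for every simple $T$-module $S$.
\item $\gldim A<\infty$, and for every simple $A$-module $S$ there is $\ell\in\Z$ such that $\nu^\ell(S)[\ell-n]$ is a simple module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) By Lemma \ref{twist}, $\Omega^nA\cong\Lambda_E$ for a slice $E$ with $\gldim\Lambda_E<\infty$. By Lemma \ref{happel}, an object $X$ of $\stmod\hA$ is isomorphic to a $\Lambda_E$-module if and only if $\sHom(\Lambda_E,X[j])=0$ for all $j\neq0$. The same holds for $A$ in place of $\Lambda_E$. So $\Omega^n$ restricts to an equivalence $\mod A\to\mod\Lambda_E$, which preserves simple objects. The simple $T$-modules are the simple $A$-modules, so (2) follows.

(2)$\Rightarrow$(1) Define $\sigma$ by $\Omega^nS_x\cong S_{\sigma x}$. This map is injective and commutes with $\eta$. As there are finitely many $\eta$-orbits, it is bijective. It also satisfies $\Ext^1(S_x,S_y)\cong\Ext^1(S_{\sigma x},S_{\sigma y})$. Since the radical of $\hA$ is nilpotent, a set $L$ is lower if and only if $x\in L$ and $\Ext^1(S_x,S_y)\neq0$ imply $y\in L$. So $\sigma H$ is lower, and $E=\sigma E_0$ is a slice.

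By Lemma \ref{happel}, $\mod A$ and $\mod\Lambda_E$ are full subcategories of $\stmod\hA$, and each is the extension closure of its simple objects. Hence $\Omega^n$ restricts to an equivalence between them. It preserves basic projective generators, so $\Omega^nA\cong\Lambda_E$, and $p_A$ divides $n$. By \eqref{OmegaA}, $E$ is disjoint from $E_0$. Thus $\Ext^n_A(S_x,S_y)=\sHom(S_{\sigma x},S_y)=0$ for $x,y\in E_0$, and $\gldim A<n$.

(2)$\Leftrightarrow$(3) Both conditions imply $\gldim A<\infty$, so $\eta^\ell S\cong\nu^\ell S[\ell]$ for all $\ell\in\Z$ by Lemma \ref{happel}. Now $\Omega^nS$ is simple if and only if $\eta^\ell\Omega^nS\cong\nu^\ell(S)[\ell-n]$ is a simple $A$-module for some $\ell$.
\end{proof}

\begin{theorem}\label{finite}
The four conditions of Theorem \ref{intro1} are equivalent. If they hold, the $d$-representation-finite algebras with stable $d$-Auslander algebra $A$ are $B_d(A)$ and its products with semisimple algebras.
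\end{theorem}

\begin{proof}
A selfinjective algebra of finite global dimension is semisimple. So Theorem \ref{main} and Lemma \ref{precluster}(3) give (1)$\Leftrightarrow$(2) and the last assertion. The other equivalences are Proposition \ref{simples} for $n=d+2$.
\end{proof}

The definition of $d_A$ in \cite{CIM} asks for $\gldim B=d$. This is automatic here, because $M$ has a non-projective indecomposable summand $X$, and $\pdim X=d$ by Lemma \ref{precluster}(1).

\begin{corollary}\label{dA}
Let $A$ be twisted fractionally Calabi--Yau of finite global dimension. Then $p_A$ is the least $n\ge1$ such that $\Omega^n_{T(A)}$ permutes the simple modules. We have $d_A=p_A-2$ if $p_A\ge3$, and $d_A=p_A$ otherwise.
\end{corollary}

\begin{proof}
The first claim follows from Propositions \ref{CY}(1) and \ref{simples}. By Theorem \ref{finite}, $d_A+2$ is the least multiple of $p_A$ which is at least $3$.
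\end{proof}

\section{Examples}

In the first example most of the possible values of $d$ do not come from replicated algebras.

\begin{example}\label{linear}
Let $A=K\vec A_n$ be the path algebra of the linearly oriented quiver with $n\ge2$ vertices. The objects of $\hA$ can be numbered by $\Z$ so that $\eta x=x+n$ and $P_x$ is uniserial with support $\{x-n,\dots,x\}$. Then $\Omega S_x$ has length $n$, and $\Omega^2S_x=S_{x-n-1}$. So $p_A=2$. The possible values of $d$ are the even ones, and $d_A=2$. Proposition \ref{CY} with $(m,\ell)=(n-1,n+1)$ gives
\[B_d(A)=K\vec A_{N}/\rad^{n+1},\qquad N=\tfrac{d(n+1)}2+1.\]
These Nakayama algebras are known to be $d$-representation-finite \cite{V}. By Theorem \ref{finite} they are the only realisations of $A$, up to simple blocks. The case $n=3$, $d=2$ is \cite[Example 4.4]{CIM}.

The module $\Omega^{2k}A$ is the translate of $A$ by $-k(n+1)$, so it has the form $\eta^{-\ell}A$ only when $n$ divides $k$. Replicated algebras therefore give only those $d$ with $2n\mid d+2$, of which the least is $2n-2$.
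\end{example}

The divisibilities in Proposition \ref{CY} can determine $p_A$ without any computation of syzygies.

\begin{example}
If $A$ is twisted $(m,\ell)$-Calabi--Yau and $m+\ell$ is coprime to $r\ell$, then $p_A=m+\ell$. Path algebras of types $E_7$ and $E_8$ have Calabi--Yau dimensions $(8,9)$ and $(14,15)$, see \cite[Section 3.1]{HI}. For every orientation we get $d_A=15$ and $d_A=27$, respectively.
\end{example}

We end with two examples of infinite global dimension.

\begin{example}
Let $A$ be given by an arrow $1\to2$ and a loop $a$ at $1$, with the relation $a^2=0$. It is twisted $(1,2)$-Calabi--Yau by \cite[Example 4.2]{CIM}, and $r\ell=4$, so $p_A=3$. Thus $A$ is the stable $d$-Auslander algebra of a Gorenstein $d$-representation-finite algebra exactly when $d\equiv1\pmod3$.

Now let $R=K[x]/(x^2)$ and $A=K\vec A_n\otimes_KR$ with $n\ge2$. As $R$ is symmetric, $T(A)\cong T(K\vec A_n)\otimes_KR$, and $-\otimes_KR$ preserves minimal projective resolutions. So $p_A$ divides $2$. If $p_A$ were $1$, then Lemma \ref{twist} and \eqref{OmegaA} would give $DA\cong A$, which is false. Hence $p_A=2$, and $B_d(A)\cong B_d(K\vec A_n)\otimes_KR$ for all even $d$.
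\end{example}

\end{document}
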